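\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Integrable geodesic flows beyond biquotients]{Polynomially integrable geodesic flows beyond biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

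\begin{document}

\begin{abstract}
We prove that the geodesic flow on the Clifford--Stiefel manifold of a Clifford system $P_0,\dots,P_m$ with $2\le m\le 9$ is Liouville integrable by integrals polynomial in momenta. The family contains the octonionic Stiefel manifolds, infinitely many of which are not homotopy equivalent to any biquotient. Hence a closed, simply connected manifold with a polynomially integrable geodesic flow need not be a biquotient. The main step is a construction of complete commuting families of invariants on direct sums of symplectic representations.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$. A \emph{Killing tensor} is a function on $T^*M$ which is a homogeneous polynomial on every fibre and is constant along the geodesic flow. We call the flow \emph{integrable by Killing tensors} if it has $n$ Killing tensors which Poisson commute and whose differentials are independent on a dense open set. A \emph{biquotient} is the quotient of a compact Lie group $G$ by a free action of a compact group through two-sided translations.

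Bolsinov, Matveev, Miranda and Tabachnikov ask for new higher-dimensional systems integrable by polynomial integrals, in particular on closed manifolds \cite[Problem~3.6]{BMMT}. As far as we know, every closed, simply connected example in the literature lives on a manifold diffeomorphic to a biquotient. This raises the question of whether integrability by Killing tensors forces a simply connected manifold to be a biquotient. We show that it does not, even up to homotopy equivalence.

A \emph{Clifford system} on the Euclidean space $V=\R^{2l}$ consists of symmetric operators $P_0,\dots,P_m$ with $P_iP_j+P_jP_i=2\delta_{ij}I$. We assume $l\ge m+2$. Its \emph{Clifford--Stiefel manifold} is
\begin{equation}\label{eq:M}
M=\{z\in V \mid |z|=1,\ \langle P_iz,z\rangle=0 \text{ for } i=0,\dots,m\}.
\end{equation}
It is a closed, connected manifold of dimension $2l-m-2$, and is a focal submanifold of an isoparametric family of Ferus, Karcher and M\"unzner \cite{FKM}. We identify $T^*M$ with $TM\subset V\oplus V$, and write its points as $(z,p)$.

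\begin{theorem}\label{t:int}
For every Clifford system with $2\le m\le 9$, the geodesic flow of the metric induced on $M$ from $V$ is integrable by Killing tensors. The same integrals work for all the metrics with the Hamiltonians
\begin{equation}\label{eq:Hc}
\mathcal H_c=\tfrac12|p|^2+\tfrac c2\sum_{i<j}\langle P_iP_jz,p\rangle^2,\qquad c\ge0 .
\end{equation}
\end{theorem}

For a suitable system with $m=8$, the manifold \eqref{eq:M} is, up to scale, James' octonionic Stiefel manifold \cite{James}
\[
V_2(\Oc^k)=\Big\{(x,y)\in\Oc^k\oplus\Oc^k \ \Big|\ |x|=|y|=1,\ \sum_i x_i\bar y_i=0\Big\}.
\]

\begin{theorem}\label{t:top}
For all sufficiently large odd $k$, the simply connected manifold $V_2(\Oc^k)$ is not homotopy equivalent to a biquotient. Thus there are infinitely many closed, simply connected, real-analytic Riemannian manifolds whose geodesic flows are integrable by Killing tensors and which are not homotopy equivalent to biquotients.
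\end{theorem}

Integrability by Killing tensors is known for symmetric spaces and for many other homogeneous spaces \cite{Thimm,Mish,BJ,MP}, for some inhomogeneous biquotients, including the Gromoll--Meyer sphere \cite{PS,Baz}, and for Liouville and K\"ahler--Liouville manifolds \cite{Kiy}. The manifolds \eqref{eq:M} include the real, complex and quaternionic Stiefel manifolds of $2$-frames, which are homogeneous. For real Stiefel manifolds, Fedorov and Jovanovi\'c \cite{FJ} use a Lax representation in a symplectic Lie algebra. In our proof that algebra is replaced by the Tits--Kantor--Koecher algebra of the Jordan algebra $\Span(I,P_0,\dots,P_m)$. Homogeneous spaces with the cohomology of a product of two spheres were classified by Kramer \cite{Kramer}. The proof of Theorem~\ref{t:top} starts from Totaro's reduction of biquotients \cite{Totaro}.

Theorem~\ref{t:int} rests on an algebraic result, for which we need some terminology. Let $G$ be a connected complex reductive group with Lie algebra $\g$. Let $B$ be a nonzero multiple of the trace form of a representation of $G$ with finite kernel. A symplectic representation $(W,\omega)$ of $G$ has the moment map $\mu:W\to\g$ defined by
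\[
B(\mu(w),\xi)=\tfrac12\,\omega(\xi w,w),\qquad \xi\in\g .
\]
The representation is \emph{stable} if its generic orbits are closed. Denote by $\pi$ the Poisson form on $W^*$, and by $C_w\subset W^*$ the annihilator of $\g w$. A Poisson commutative algebra $\cA\subset\C[W]^G$ is \emph{complete} if, for generic $w$, the differentials of its elements span a maximal isotropic subspace of $(C_w,\pi)$.

\begin{theorem}\label{t:sum}
Let $W_1,W_2$ be stable symplectic representations of $G$, with moment maps $\mu_1,\mu_2$ and complete algebras $\cA_1,\cA_2$. Then $W_1\oplus W_2$ is stable, and the algebra generated by $\cA_1$, $\cA_2$ and the functions
\begin{equation}\label{eq:pencil}
\phi(\mu_1+\lambda\mu_2),\qquad \phi\in\C[\g]^G,\quad\lambda\in\C,
\end{equation}
is Poisson commutative and complete.
\end{theorem}

The functions \eqref{eq:pencil} are the familiar Gaudin-type integrals. Their completeness is studied by the method of compatible brackets of Bolsinov \cite{Bol}, applied to diagonal actions by Panasyuk \cite{Pan}; see also \cite{MP}. We follow that method. The point of Theorem~\ref{t:sum} is that it needs no regularity of $\mu_1,\mu_2$ and allows stabilisers of positive dimension. Both degeneracies occur in our application.

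The bound $m\le9$ is used only for irreducible Clifford systems, in Lemma~\ref{l:irr}. We do not know whether Theorem~\ref{t:int} holds for $m\ge10$.

\section{Proof of Theorem~\ref{t:sum}}\label{s:sum}

We write $\g_w$ and $\g_\mu$ for stabiliser subalgebras. The definition of $\mu$ gives
\[
\ker d\mu_w=(\g w)^\omega,\qquad \operatorname{im}d\mu_w=\g_w^\perp .
\]
The form $\omega$ identifies $C_w$ with $(\g w)^\omega$, and identifies the radical of $\pi|_{C_w}$ with $\g_{\mu(w)}w$. Denote by $c(W)$ and $r(W)$ the generic dimensions of $C_w$ and of this radical. A commutative algebra of invariants is complete exactly when its differentials generically span a space of dimension $\frac12(c(W)+r(W))$.

We use two known facts. The first is due to Luna \cite{Luna1,Luna2}; see also \cite{PV}. The second follows from the Kronecker normal form; see \cite{Bol}.

\begin{fact}\label{f:luna}
\emph{(a)} If $W$ is stable, there is a reductive subgroup $S\subset G$ such that the set $W^\circ$ of points with closed orbit and stabiliser conjugate to $S$ is open and dense. For $w\in W^\circ$, the stabiliser acts trivially on $W/\g w$, and the differentials of invariants span $C_w$.

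\emph{(b)} For reductive subgroups $S_1,S_2\subset G$, generic $S_2$-orbits in $G/S_1$ are closed.
\end{fact}

\begin{fact}\label{f:kron}
Let $\pi_1,\pi_2$ be skew-symmetric forms on a complex vector space $C_0$, and suppose that all the forms $a\pi_1+b\pi_2$, $(a,b)\ne(0,0)$, have the same corank $r$. Then the radicals of the forms $\lambda\pi_1+\pi_2$, with $\lambda$ in any infinite set, span a subspace of dimension $\frac12(\dim C_0+r)$.
\end{fact}

\begin{lemma}\label{l:rank}
Let $W$ be stable, and let $\fs$ be the Lie algebra of $S$. Then $r(W)=\rk\g-\rk\fs$. For generic $w$, the radical of $\pi|_{C_w}$ is spanned by the differentials of the functions $\phi\circ\mu$, $\phi\in\C[\g]^G$. The points of $W^\circ$ at which the radical has dimension greater than $r(W)$ form a subset of codimension at least $3$.
\end{lemma}

\begin{proof}
The subspace $\fl=\g^S\cap\fs^\perp$ is an ideal of the reductive algebra $\g^S$, complementary to the central subalgebra $\g^S\cap\fs$. We have $\mu(W^S)\subset\fl$.

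Let $w\in W^S\cap W^\circ$, so that the stabiliser of $w$ is $S$. The map $d\mu_w:W\to\fs^\perp$ is onto and $S$-equivariant. Hence $\mu:W^S\cap W^\circ\to\fl$ is a submersion.

The $S$-module $\g_{\mu(w)}/\fs$ embeds in $(\g w)^\omega\cong(W/\g w)^*$, and so is trivial. It follows that
\begin{equation}\label{eq:cent}
\g_{\mu(w)}=\fs\oplus\fl_{\mu(w)},
\end{equation}
and the radical has dimension $\dim\fl_{\mu(w)}$. This number equals $\rk\fl$ unless $\mu(w)$ is singular in $\fl$, and the singular elements of a reductive Lie algebra have codimension at least $3$. As $W^\circ$ fibres over $G/N_G(S)$ with fibre $W^S\cap W^\circ$, the last claim follows.

For generic $w$, the element $\mu(w)$ is regular and semisimple in $\fl$, hence semisimple in $\g$. Its centraliser then has the same rank as $\g$, and \eqref{eq:cent} gives $\rk\fl=\rk\g-\rk\fs$. The gradients of invariant polynomials at a semisimple element span the centre of its centraliser. By \eqref{eq:cent} this centre contains $\fl_{\mu(w)}$. Since the Hamiltonian vector field of $\phi\circ\mu$ is $\nabla\phi(\mu(w))\,w$, these fields span $\g_{\mu(w)}w$.
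\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sum}]
Put $W=W_1\oplus W_2$. Let $w=(w_1,w_2)$ be generic, let $S_i$ be the stabiliser of $w_i$, and let $\fs_i$ be its Lie algebra. The set $Gw_1\times Gw_2$ is closed, and its $G$-orbits correspond to the $S_2$-orbits in $G/S_1$. By Fact~\ref{f:luna}(b), $W$ is stable. For the same reason, $W_1$ is a stable representation of the identity component $S_2^0$.

Regard the Poisson forms $\pi_1,\pi_2$ of the summands as forms on $W^*$, so that $\pi=\pi_1+\pi_2$. For $\lambda\neq0$, the symplectic form $\omega_1+\lambda\omega_2$ has moment map $\mu_1+\lambda\mu_2$, and its Poisson form is proportional to $\lambda\pi_1+\pi_2$. So, with respect to $\lambda\pi_1+\pi_2$, the function \eqref{eq:pencil} commutes with all invariants. Two such functions with distinct nonzero values of $\lambda$ therefore commute with respect to both $\pi_1$ and $\pi_2$. By continuity, all the functions \eqref{eq:pencil} commute. The elements of $\cA_1$ and $\cA_2$ commute with each other and with all components of $\mu_1$ and $\mu_2$. This proves commutativity.

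To prove completeness, write $C=C_w$, $r=r(W)$, $c_i=c(W_i)$ and $r_i=r(W_i)$. We compute the coranks of the forms of the pencil on $C$.

The map $(w_1,w_2)\mapsto(w_1,tw_2)$, $t\ne0$, commutes with $G$, preserves $W^\circ$, and pulls $\omega$ back to $\omega_1+t^2\omega_2$. By the last claim of Lemma~\ref{l:rank}, the curve $t\mapsto(w_1,tw_2)$ through a generic point avoids the set where the radical jumps. Hence $\lambda\pi_1+\pi_2$ has corank $r$ on $C$ for \emph{every} $\lambda\ne0$. By the same lemma, for all but finitely many $\lambda$ its radical is spanned by the differentials of the functions \eqref{eq:pencil}.

Next consider $\pi_1$. The projection $C\to W_1^*$ has kernel $C_{w_2}\subset W_2^*$, and its image is the annihilator $C'$ of $\fs_2w_1$. The form $\pi_1|_C$ is the pullback of $\pi_1|_{C'}$. Apply Lemma~\ref{l:rank} to the action of $S_2^0$ on $W_1$, whose generic stabiliser algebra is $\g_w$. The corank of $\pi_1|_{C'}$ is then
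\[
\rk\fs_2-\rk\g_w=(\rk\g-\rk\g_w)-(\rk\g-\rk\fs_2)=r-r_2 .
\]
So $\pi_1|_C$ has corank $r+c_2-r_2$. Symmetrically, $\pi_2|_C$ has corank $r+c_1-r_1$.

Choose a complement $E_i\subset C_{w_i}$ to the radical of $\pi_i|_{C_{w_i}}$. Then $\dim E_i=c_i-r_i$, the form $\pi_i$ is nondegenerate on $E_i$, and $E_i$ lies in the radical of the other form. Let $C_0\subset C$ be the intersection of the $\pi_1$-orthogonal complement of $E_1$ and the $\pi_2$-orthogonal complement of $E_2$. Then
\[
C=E_1\oplus E_2\oplus C_0,
\]
and this sum is orthogonal for both forms. By the coranks just computed, every form $a\pi_1+b\pi_2$ with $(a,b)\ne(0,0)$ has corank $r$ on $C_0$. For $ab\ne0$ its radical in $C$ lies in $C_0$.

By Fact~\ref{f:kron}, the differentials of the functions \eqref{eq:pencil} span a space containing a subspace of $C_0$ of dimension $\frac12(\dim C_0+r)$. The differentials of $\cA_i$ span a maximal isotropic subspace of $C_{w_i}$. It contains the radical, and so meets $E_i$ in a subspace of dimension $\frac12\dim E_i$. Altogether we obtain $\frac12(\dim C+r)$ independent differentials, as required.
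\end{proof}

\section{Proof of Theorem~\ref{t:int}}\label{s:int}

We realise $T^*M$ inside a symplectic representation. Put $W=V\oplus V=V\otimes\R^2$, with the form
\[
\omega((z,p),(z',p'))=\langle z,p'\rangle-\langle p,z'\rangle .
\]
For $a\in\R^{m+1}$ write $P_a=\sum a_iP_i$. Let $J=\Span(I,P_0,\dots,P_m)$, and let $\fk=\Span(P_iP_j\mid i<j)\cong\so(m+1)$. Let $e,h,f$ be the standard basis of $\fsl_2(\R)$, with $e(z,p)=(p,0)$. For $A,A'\in J$ and $x,y\in\fsl_2(\R)$ we have
\[
[A\otimes x,A'\otimes y]=\tfrac12(AA'+A'A)\otimes[x,y]+\tfrac12\tr(xy)\,[A,A']\otimes1 .
\]
Moreover $[\fk,J]\subset J$. Hence
\[
\g_\R=\big(J\otimes\fsl_2(\R)\big)\oplus(\fk\otimes1)
\]
is a Lie subalgebra of $\mathfrak{sp}(W)$. We denote its complexification by $\g$, and take $B(\xi,\eta)=-\tr(\xi\eta)/\dim W$.

To identify $\g$, equip $E=\C^{m+1}\oplus\fsl_2(\C)$ with the quadratic form $\sum a_i^2+\frac12\tr x^2$. Let $\tau_1,\tau_2$ be anticommuting involutions of $\C^2$. The operators $P_a\otimes1\otimes\tau_1$ and $I\otimes x\otimes\tau_2$ define a representation of the Clifford algebra of $E$ on $W_\C\otimes\C^2$. Their commutators, restricted to an eigenspace of $\tau_1\tau_2$, span $\g$. Therefore $\g\cong\so(E)=\so(m+4,\C)$, and $W_\C$ is a sum of spin or half-spin representations of $G=\Spin(m+4,\C)$.

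The action of $\g$ on $E$ is as follows. An element $\Omega\in\fk$ acts on $\C^{m+1}$ by the operator $\widehat\Omega$ given by $[\Omega,P_a]=P_{\widehat\Omega a}$. The element $I\otimes x$ acts on $\fsl_2(\C)$ by $\ad x$. The element $P_a\otimes x$ acts as a fixed nonzero multiple of $a\wedge x$.

\begin{lemma}\label{l:irr}
For $2\le m\le9$, the algebra $\C[W_\C]^G$ contains a complete commutative subalgebra which is generated by real homogeneous polynomials and contains all the functions $\phi\circ\mu$, $\phi\in\C[\g]^G$.
\end{lemma}

\begin{proof}
Suppose first that the Clifford system is irreducible; here we do not impose $l\ge m+2$. Then $\dim V$ is given in \cite{FKM}. Being symplectic, $W_\C$ is the sum of spin or half-spin representations whose dimensions are shown below. The generic stabilisers $\fs$ are known \cite{Ela}, and they determine $c=c(W_\C)$.
\[
\begin{array}{c|cccccccc}
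m&2&3&4&5&6&7&8&9\\ \hline
W_\C&4{+}4^*&8{+}8&8{+}8&16{+}16&16{+}16^*&32&32&64\\
\fs&\fsl_3&\fsl_3&\fsl_4&\fsl_3&\fsl_4&\fsl_5&\fsl_6&\fsl_3{\oplus}\fsl_3\\
c&1&3&3&4&2&1&1&2\\
r&1&1&1&2&2&1&1&2
\end{array}
\]
A representation of a semisimple group with reductive generic stabiliser is stable, by Popov's criterion \cite{PV}. So Lemma~\ref{l:rank} applies and gives the last row.

If $c=r$, the functions $\phi\circ\mu$ already form a complete algebra. Otherwise $c=r+2$. In this case we add one real homogeneous invariant whose differential is generically not in the radical; it exists by Fact~\ref{f:luna}(a).

A general Clifford system is an orthogonal sum of irreducible ones, and $W$ splits accordingly. The claim follows from Theorem~\ref{t:sum} by induction. Indeed, for real homogeneous $\phi$ the coefficients of the powers of $\lambda$ in \eqref{eq:pencil} are real and homogeneous.
\end{proof}

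Let $\cA$ be the real form of this algebra. We now compute the moment map. Define
\[
Q(z,p)=\langle z,p\rangle I+\sum_i\langle P_iz,p\rangle P_i,\qquad
\Omega(z,p)=\sum_{i<j}\langle P_iP_jz,p\rangle P_iP_j .
\]
The elements $A\otimes e$, $A\otimes f$, $A\otimes h$ and $P_iP_j\otimes1$ have the Hamiltonians $\frac12\langle Ap,p\rangle$, $-\frac12\langle Az,z\rangle$, $\langle Az,p\rangle$ and $\langle P_iP_jz,p\rangle$, respectively. Hence
\[
\mu(z,p)=Q(z,z)\otimes e-Q(p,p)\otimes f-Q(z,p)\otimes h+\Omega(z,p)\otimes1 .
\]
For $z\in M$, the vectors $z,P_0z,\dots,P_mz$ form an orthonormal basis of the normal space of $M$ in $V$. So
\[
\Sigma=\{(z,p)\in W\mid Q(z,z)=I,\ Q(z,p)=0\}
\]
is the tangent bundle of $M$. It is a symplectic submanifold of $W$, isomorphic to $T^*M$, and it is cut out by components of $\mu$ with independent differentials. On $\Sigma$ we have
\begin{equation}\label{eq:slice}
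\mu=I\otimes(e-sf)-P_a\otimes f+\Omega\otimes1,\qquad s=|p|^2,\quad a_i=\langle P_ip,p\rangle .
\end{equation}

\begin{lemma}\label{l:slice}
The characteristic polynomials of the element \eqref{eq:slice} on $E$ and of $\widehat\Omega$ on $\C^{m+1}$ determine the triple $(s,a,\widehat\Omega)$ up to the action of $\mathrm O(m+1)$.
\end{lemma}

\begin{proof}
Put $D=\ad(e-sf)$ and $\rho(\lambda)=\langle a,(\lambda-\widehat\Omega)^{-1}a\rangle$. Let $(\cdot,\cdot)$ be the scalar product of $\fsl_2(\C)\subset E$. Taking the Schur complement, we get
\[
\det(\lambda-\mu)=\det(\lambda-\widehat\Omega)\,\det\big(\lambda-D+\kappa\,\rho(\lambda)\,f\,(f,\cdot)\big),
\]
where $\kappa\neq0$ is a constant. The determinant of $\lambda-D$ is $\lambda^3+4s\lambda$, and its adjugate is $\lambda^2+\lambda D+D^2+4s$. Also $(f,f)=(f,Df)=0$ and $(f,D^2f)=-(h,h)=-1$. Therefore
\[
\frac{\det(\lambda-\mu)}{\det(\lambda-\widehat\Omega)}=\lambda^3+4s\lambda-\kappa\sum_{j\ge0}\frac{\langle a,\widehat\Omega^{j}a\rangle}{\lambda^{j+1}} .
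\]
So the two polynomials determine $s$, the conjugacy class of $\widehat\Omega$, and the lengths of the projections of $a$ to the eigenspaces of $\widehat\Omega^2$. The centraliser of $\widehat\Omega$ in $\mathrm O(m+1)$ is transitive on the vectors with given lengths of these projections.
\end{proof}

Let $\cB\subset\R[\fk]$ be the Gelfand--Tsetlin algebra, generated by the invariant polynomials of the subalgebras $\so(2)\subset\dots\subset\so(m+1)$. It is Poisson commutative, and on every adjoint orbit it defines a Lagrangian foliation of a dense open subset \cite{Thimm,GS}.

\begin{proof}[Proof of Theorem~\ref{t:int}]
Let $\mathcal F$ be the algebra of functions on $\Sigma$ generated by the restrictions of the elements of $\cA$ and by the functions $\beta(\Omega)$, $\beta\in\cB$.

The flow of a $G$-invariant function preserves $\mu$, and hence $\Sigma$. The flow of a function of $\Omega$ is tangent to the orbits of $\exp\fk$, and this group also preserves $\Sigma$. So the brackets of our functions on $\Sigma$ are the restrictions of their brackets on $W$. The elements of $\cA$ commute with each other and with all functions of $\mu$. Thus $\mathcal F$ is commutative.

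A homogeneous $G$-invariant polynomial is annihilated by $I\otimes h$, so it has equal degrees in $z$ and in $p$. Hence $\mathcal F$ is generated by homogeneous polynomials in momenta. From \eqref{eq:slice} we obtain
\[
2\mathcal H_c=B(\mu,\mu)+(c-1)B(\Omega,\Omega)\in\mathcal F ,
\]
and so these generators are Killing tensors for every $c\ge0$.

It remains to show that, at a generic $w\in\Sigma$, the common kernel $L\subset T_w\Sigma$ of the differentials of $\mathcal F$ is isotropic. This gives $\dim L\le\dim M$, and hence $\dim M$ independent integrals.

Since $\Sigma$ is symplectic and is cut out by components of $\mu$, we have $T_w\Sigma+\g_\R w=W$ at all its points. So every proper $G$-invariant algebraic subset of $W_\C$ meets $\Sigma$ in a nowhere dense set. Consequently, on a dense open subset of $\Sigma$ the following three conditions hold.
\begin{enumerate}
\item The Hamiltonian vector fields of $\cA$ span a maximal isotropic subspace $\Delta$ of $(\g_\R w)^\omega=\ker d\mu_w$.
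\item The differentials of $\cB$ cut out a Lagrangian subspace of the tangent space at $\Omega(w)$ to its adjoint orbit.
\item The rank of $\mathcal F$ is locally constant.
\end{enumerate}
For (2), note that the condition is semialgebraic and holds on a dense subset of every orbit of $\exp\fk$.

Let $u\in L$. By (3), $u$ is tangent to the common level set of $\mathcal F$. By Lemma~\ref{l:slice}, $\mu$ maps this level set into one orbit of $\mathrm O(m+1)$. Hence $d\mu(u)=[\xi,\mu]$ for some $\xi\in\fk$, that is,
\[
u=\xi w+u_0,\qquad u_0\in\ker d\mu_w .
\]
The differentials of $\cA$ vanish on $u$ and on $\xi w$. So $u_0$ is $\omega$-orthogonal to $\Delta$, and $u_0\in\Delta$ by (1). The differentials of $\cB$ vanish on $d\Omega(u)=[\xi,\Omega]$.

Now let $u'=\xi'w+u_0'$ be a second vector of $L$, written in the same way. The space $\Delta$ is isotropic and $\omega$-orthogonal to $\g_\R w$, and so
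\[
\omega(u,u')=\omega(\xi w,\xi'w)=\pm B(\Omega,[\xi,\xi']).
\]
Up to sign, this is the symplectic form of the adjoint orbit evaluated on $[\xi,\Omega]$ and $[\xi',\Omega]$. It vanishes by (2).
\end{proof}

For $c=1$ the geodesics are explicit. The Hamiltonian $\mathcal H_1$ is the restriction of $\frac12B(\mu,\mu)$, whose flow is $w(t)=\exp\big(t\mu(w(0))\big)\,w(0)$.

\section{Proof of Theorem~\ref{t:top}}\label{s:top}

Let $e_1=1,e_2,\dots,e_8$ be the standard basis of $\Oc$. On $V=\Oc^k\oplus\Oc^k$, the operators
\[
P_0(x,y)=(x,-y),\qquad P_j(x,y)=(e_jy,\bar e_jx),\quad j=1,\dots,8,
\]
form a Clifford system with $m=8$. Since $\langle x,e_jy\rangle=\langle\sum_i x_i\bar y_i,e_j\rangle$, its manifold \eqref{eq:M} is a rescaled copy of $V_2(\Oc^k)$. So Theorem~\ref{t:int} applies, and it suffices to prove the first claim of Theorem~\ref{t:top}. Throughout this section $k$ is large, and
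\[
d_1=8k-9,\qquad d_2=8k-1 .
\]

\begin{lemma}\label{l:hur}
The manifold $V_2(\Oc^k)$ is $(d_1-1)$-connected and has the integral cohomology ring of $S^{d_1}\times S^{d_2}$. For odd $k$, its Hurewicz homomorphism in degree $d_2$ is not onto.
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto y$ is a fibre bundle over $S^{d_2}$. Its fibre is the unit sphere $S^{d_1}$ in the orthogonal complement of the orthonormal vectors $e_1y,\dots,e_8y$. This gives the first claim, and shows that the projection induces an isomorphism on $H_{d_2}$.

If the Hurewicz homomorphism were onto, the bundle would have a section up to homotopy, and hence a section $y\mapsto x(y)$. Then $e_2y,\dots,e_8y,x(y)$ would be eight orthonormal vector fields on $S^{8k-1}$. For odd $k$ no such fields exist, by Steenrod and Whitehead \cite{SW}.
\end{proof}

For $K=\Spin(n)$, $\mathrm{SU}(n)$, $\mathrm{Sp}(n)$ put $\epsilon_K=1,2,4$, respectively. Let $\rho(K)=\epsilon_Kn$ be the real dimension of the standard representation. Then $\dim K=\rho(K)^2/(2\epsilon_K)+O(\rho(K))$. For large $n$, every irreducible representation other than the trivial one, the standard one and its dual has dimension at least of order $n^2$.

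\begin{lemma}\label{l:big}
Let $K$ be one of these groups, with $\rho(K)$ large. Let $K'\to K$ be a nontrivial homomorphism from a compact, simply connected simple group with $\dim K-\dim K'\le5\rho(K)$. Then $K'$ belongs to the same series as $K$, and the homomorphism is the block inclusion, up to automorphisms.
\end{lemma}

\begin{proof}
The ratio $\dim K'/\dim K$ is $1+o(1)$, so $K'$ is classical and $\rho(K')$ is comparable to $\rho(K)$. Restrict the standard representation of $K$ to $K'$, and decompose it over the ground field of $K$. It consists of trivial summands and $\nu\ge1$ summands which come from the standard representation of $K'$ or its dual. Each of the latter has real dimension $\rho(K')\max(1,\epsilon_K/\epsilon_{K'})$. Hence
\[
\frac{\dim K'}{\dim K}\le\frac1{\nu^2}\min\Big(\frac{\epsilon_K}{\epsilon_{K'}},\frac{\epsilon_{K'}}{\epsilon_K}\Big)+o(1),
\]
which forces $\nu=1$ and $\epsilon_{K'}=\epsilon_K$.
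\end{proof}

We also need the rational homotopy of Stiefel manifolds.

\begin{fact}\label{f:stiefel}
A complex or quaternionic Stiefel manifold has the rational homotopy groups of a product of odd spheres whose dimensions form a progression with step $2$ or $4$. For $\Spin(2a+1)/\Spin(2b+1)$ the spheres are $S^{4j-1}$, $b<j\le a$. Replacing $2a+1$ by $2a+2$ adds a factor $S^{2a+1}$, and replacing $2b+1$ by $2b$ adds a factor $S^{2b}$. In all cases the dimension of the manifold is that of the product.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:top}]
Let $N$ be a biquotient homotopy equivalent to $V_2(\Oc^k)$. We show that its Hurewicz homomorphism in degree $d_2$ is onto. For odd $k$ this contradicts Lemma~\ref{l:hur}.

By \cite[Lemmas~3.1 and~3.3]{Totaro}, we can write $N=G/H$, where $G$ and $H$ are compact and simply connected, $H$ acts freely through a homomorphism $H\to G\times G$, and $H$ is not transitive on any simple factor $G_i$ of $G$. The rational homotopy of $N$ has one generator in each of the degrees $d_1,d_2$ and no others. So we have an exact sequence
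\begin{equation}\label{eq:exact}
0\to\pi_*(H)\otimes\Q\to\pi_*(G)\otimes\Q\to\pi_*(N)\otimes\Q\to0 .
\end{equation}

As in \cite{Totaro}, the orbit map $H\to G_i$ is not onto on rational homotopy. Otherwise it would be injective on primitive cohomology classes, hence nonzero on the top class, hence surjective. By \eqref{eq:exact}, $G$ therefore has at most two simple factors. Each has rational homotopy in degree $d_1$ or $d_2$, and so is classical, with $\rho(G_i)\ge(d_1+3)/2$.

Since $\pi_3(H)\to\pi_3(G)$ is an isomorphism, $H$ has the same number of simple factors as $G$. We can number them so that each map $\pi_3(H_i)\to\pi_3(G_i)$ is nonzero. In particular, there is a nontrivial homomorphism $H_i\to G_i$. The differences $\dim G_i-\dim H_i$ are then nonnegative, with sum $d_1+d_2$, and Lemma~\ref{l:big} applies.

The map on $\pi_3$ is the difference of the maps induced by the left and the right homomorphisms $H_i\to G_i$, and all block inclusions induce the same map. So exactly one of the two homomorphisms is nontrivial. Thus $H_i$ acts freely on $G_i$, and $Y_i=G_i/H_i$ is a Stiefel manifold.

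Suppose $G$ is simple. Then $N=Y_1$ has four-dimensional cohomology modulo $2$, and so is a manifold of $2$-frames. Its generators then have degrees differing by $1$, $2$ or $4$, whereas $d_2-d_1=8$.

So there are two factors. We number them so that $\pi_*(H)\otimes\Q\to\pi_*(G_i)\otimes\Q$ fails to be onto in degree $d_i$. Then
\begin{equation}\label{eq:Y}
\pi_{d_i}(Y_i)\otimes\Q\ne0,\qquad \dim Y_1+\dim Y_2=d_1+d_2 .
\end{equation}

Neither $Y_i$ is an even sphere. Indeed, let $Y_i=S^{2n}$, so that $d_i=4n-1$, and let $Y_j$ be the other manifold. Put
\[
\chi_i(t)=\sum_q\big(\dim\pi_q(G_i)\otimes\Q-\dim\pi_q(H_i)\otimes\Q\big)t^q .
\]
Then $\chi_i=t^{4n-1}-t^{2n-1}$, and \eqref{eq:exact} gives $\chi_j=t^{2n-1}+t^{d_j}$. The exponents differ by more than $4$. By Fact~\ref{f:stiefel}, this forces $Y_j=\Spin(2n)/\Spin(2n-3)$ and $d_j=4n-5$, contradicting $d_2-d_1=8$.

It now follows from Fact~\ref{f:stiefel} and \eqref{eq:Y} that $\dim Y_i\ge d_i$, and hence $\dim Y_i=d_i$. So each $Y_i$ is either the sphere $S^{d_i}$ or the manifold of $2$-frames in $\R^{(d_i+3)/2}$. The interval $[\rho(H_i),\rho(G_i)]$ is accordingly contained in
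\[
[d_i-3,\ d_i+1]\qquad\text{or}\qquad\Big[\frac{d_i-1}2,\ \frac{d_i+3}2\Big].
\]
These four intervals are pairwise disjoint. So $\rho(G_a)<\rho(H_b)$ for one of the two orderings $(a,b)$ of the indices. Then every homomorphism $H_b\to G_a$ is trivial, and the projection $G\to G_a$ induces a fibre bundle
\[
Y_b\to N\to Y_a .
\]

The fibre is $(\rho(H_b)-1)$-connected. If $Y_a$ were the manifold of $2$-frames, then for $q=\rho(H_a)=(d_a-1)/2$ the group $\pi_q(N)$ would map onto $\pi_q(Y_a)=\Z_2$. This is impossible, as $q<d_1$. So $Y_a$ is a sphere. Since $Y_b$ corresponds to a higher interval, we get $Y_a=S^{d_1}$ and $Y_b=S^{d_2}$. By the Wang sequence, the fibre $S^{d_2}$ generates $H_{d_2}(N)$, which completes the proof.
\end{proof}

\end{document}
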